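\documentclass{amsart}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\var{\operatorname{var}}
\newcommand\bQ{\mathbb Q}
\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\ba{{\bm{a}}}

\title[Kappa monomials on KSBA spaces]
{A short proof of the positivity criterion for kappa monomials on KSBA spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Alexeev's criterion for the positivity and
  the vanishing of a monomial in the kappa classes of KSBA-stable
  families, by bounding the monomial from below by a product of
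  hyperplane classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Kappa classes have been basic to the intersection theory of moduli of
stable curves since the work of Mumford \cite{Mum83}. Alexeev
\cite{Ale26} recently defined them for families of KSBA-stable pairs of
any dimension. If $f\colon(X,D)\to S$ is such a family, with fibers of
dimension $d$, then
\begin{displaymath}
  \kappa_r(f)=f_*\bigl((K_{X/S}+D)^{d+r}\bigr)\in A^r(S)_\bQ
\end{displaymath}
is a class in operational Chow cohomology. For $r=1$ it is the CM class,
whose ampleness on the moduli space is due to Patakfalvi and Xu
\cite{PX17}.

The principal theorem about these classes, ``Positivity of kappa
monomials'' in \cite[\S3.8]{Ale26}, decides when a product
$\prod_i\kappa_{r_i}(f_i)$ is positive. When the generic fibers are
geometrically integral and log canonical, the condition is
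\begin{displaymath}
  \sum_{i\in I}r_i\le\var\Bigl(\prod_{i\in I}f_i\Bigr)
  \qquad\text{for all nonempty }I,
\end{displaymath}
where $\var$ is the dimension of the image of the base in moduli. For
arbitrary families, the same inequalities must hold for some choice of
one component in the normalization of each $f_i$.

The proof in \cite{Ale26} starts from the known fact that $K_{X/S}+D$
is nef, and is big if the variation is maximal and the generic fiber is
log canonical. It then has three stages:
\begin{enumerate}
\item The criterion is proved for a single kappa class. Here the classes
  are descended to the coarse moduli space by Vistoli's intersection
  theory on stacks \cite{Vis89}.
\item This is used to compute the numerical dimension of the relative
  log canonical divisor on each partial fiber product of the families.
\item The numerical dimensions are fed into the nonvanishing criterion
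  for products of nef classes of Hu and Xiao \cite{HX22}, which is
  derived there from the theorem of Br\"and\'en and Huh \cite{BH20}
  that a volume polynomial has $M$-convex support.
\end{enumerate}
The last stage rests on the Hodge index theorem. It is called for
because $K_{X/S}+D$ is in general not semiample. In addition, the
ampleness of the CM class is used to interpret the variation of a fiber
product.

\smallskip

We start from the same fact and bypass all three stages. After an
alteration of the base, a family with log canonical generic fiber is
pulled back from one of maximal variation. Kodaira's lemma then shows
that
\begin{displaymath}
  K_{X/S}+D-\epsilon f^*A\quad\text{is effective}
\end{displaymath}
for some $\epsilon>0$, where $A$ is the pullback of a hyperplane class
on the moduli space. Hence $\prod_i\kappa_{r_i}(f_i)$ is bounded below
by a positive multiple of $\prod_iA_i^{r_i}$. The $A_i$ are base point
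free, and linear algebra in one cotangent space shows that their product
is positive. The converse is a dimension count. No numerical dimensions,
Hodge index theorem, Chow groups of stacks or ampleness of the CM class
appear.

Section~\ref{sec:setup} recalls the definitions and the nefness and
bigness theorem, which we quote just as \cite{Ale26} does. The argument
above is Proposition~\ref{prop:lc}, and the full criterion is
Theorem~\ref{thm:main}. The case of one kappa class and the equivalence
of numerical and Chow vanishing, which have separate proofs in
\cite{Ale26}, are read off from it in Corollary~\ref{cor:main}.

\smallskip

The individual tools are not new. The passage to fiber products and to
normalized components is taken from \cite{Ale26}; we reprove what we
need, so that no result of that paper is assumed. The reduction to
maximal variation is as in Kov\'acs--Patakfalvi \cite{KP17}. Exchanging
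nef factors across an effective divisor is a standard device, used in
\cite[Lemma~3.1]{PX17} for powers of $\kappa_1$ and in
\cite[\S3.10]{Ale26} for varying boundary coefficients. The criterion
for base point free systems is due to Kaveh--Khovanskii \cite{KK16}; see
also \cite{CCLMZ20}. Finally, Brakensiek--Eur--Larson--Li \cite{BELL23}
prove positivity of products of pulled-back psi classes on
$\overline M_{0,n}$ by a similar combination of monotonicity, Rado's
theorem and differentials. What we add is the comparison
\eqref{eq:lower-bound} with hyperplane classes, and the observation that
it suffices for the whole theorem.

\smallskip

We work over $\bC$, with schemes of finite type. Varieties are integral
and separated, and Chow groups have rational coefficients. An alteration
is a proper, surjective, generically finite morphism of varieties.

\section{Stable families and their kappa classes}
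\label{sec:setup}

\subsection{Families and variation}
\label{sec:families}

A \emph{stable family} $f\colon(X,D)\to S$ is a family of KSBA-stable
pairs with rational coefficients, in the sense of
\cite[Chapter~8]{Kol23}. The morphism $f$ is flat and projective, and its
fibers are reduced of pure dimension~$d$. The class
$\Lambda_f=K_{X/S}+D$ is a relatively ample $\bQ$-line bundle which
commutes with base change. Stable pairs with given coefficients,
dimension and volume form a proper Deligne--Mumford stack $\cM$ with a
projective coarse space $M$. We write $\mu_f\colon S\to M$ for the moduli
map. If $S$ is a proper variety, then $\var f=\dim\mu_f(S)$.

We call a stable family over a variety \emph{generically lc} if its
generic fiber is geometrically integral and log canonical. This property
holds after a dominant base change if and only if it holds before. By
flatness, a fiber product of generically lc families has integral total
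space.

\subsection{Operational classes}
\label{sec:operational}

We follow \cite[Chapter~17]{Ful98}. The class $\kappa_r(f)$ acts on a
cycle class $\alpha$ on any $S$-scheme $S'$ by
\begin{equation}\label{eq:kappa}
  \kappa_r(f)\cap\alpha
    =f'_*\bigl(\Lambda_{f'}^{d+r}\cap f'^*\alpha\bigr),
\end{equation}
where $f'$ is the induced family over $S'$. Thus kappa classes commute
with base change, and $\kappa_0(f)$ is multiplication by the volume
$v>0$ of a fiber. For a class $c$ of top degree on a proper scheme $S$ of
pure dimension, put $\deg_Sc=\deg(c\cap[S])$. We use three general facts.

\smallskip (a) Operational classes commute with proper pushforward. So a
class on $S$ is determined by its values on the cycles $[Z]$, for
integral schemes $Z\to S$.

\smallskip (b) If $p\colon T\to S$ is proper and surjective, then $p^*$
is injective on $A^*(S)_\bQ$. Indeed, given $Z$ as in (a), let $Z'$ be
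the closure of a closed point in the generic fiber of $T\times_SZ\to Z$.
Then $p^*c\cap[Z']$ pushes forward to a positive multiple of $c\cap[Z]$.

\smallskip (c) The ring $A^*(S)_\bQ$ is commutative and is zero in
degrees above $\dim S$, by \cite[Examples~17.4.4 and~17.3.3]{Ful98}.

\subsection{Fiber products}
\label{sec:products}

Let $g_i\colon(X_i,D_i)\to T$, $1\le i\le m$, be stable families of
relative dimensions $d_i$ over a proper variety $T$. The letter $I$
always denotes a nonempty set of indices, and for numbers $r_i$ we put
$r_I=\sum_{i\in I}r_i$.

Let $g_I=\prod_{i\in I}g_i$ be the fiber product over $T$. It is a stable
family, whose boundary and class $\Lambda_{g_I}$ are the sums of those
pulled back from the factors. Let
$\mu_I\colon T\to\prod_{i\in I}M_i$ be the map with components
$\mu_{g_i}$. A product of pairs is determined by its factors, so the
moduli map of $g_I$ is constant on the fibers of $\mu_I$. Therefore
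\begin{equation}\label{eq:easy}
  \var g_I\le\dim\mu_I(T).
\end{equation}

Write $h\colon Y\to T$ for the product of all $m$ families, and $N_i$
for the pullback of $\Lambda_{g_i}$ to $Y$.

\begin{lemma}[Monomials as intersection numbers]\label{lem:fubini}
  For $s_i\ge0$ and $c\in A^*(T)_\bQ$ of degree $\dim T-\sum_is_i$, one
  has
  \begin{displaymath}
    \deg_T\Bigl(c\prod_i\kappa_{s_i}(g_i)\Bigr)
      =\deg_Y\Bigl(h^*c\prod_iN_i^{d_i+s_i}\Bigr).
  \end{displaymath}
\end{lemma}

\begin{proof}
  Let $Y'$ be the product of the first $m-1$ families. The projection
  $Y\to Y'$ is a base change of $g_m$, and on the right side everything
  except $N_m^{d_m+s_m}$ is pulled back from $Y'$. By \eqref{eq:kappa},
  pushing forward to $Y'$ replaces this factor by $\kappa_{s_m}(g_m)$.
  Absorb it into $c$ and repeat.
\end{proof}

\subsection{Normalized components}
\label{sec:components}

Let $f\colon(X,D)\to S$ be a stable family over a proper variety. A
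\emph{splitting cover} is a finite surjective morphism $p\colon T\to S$
from a normal variety such that all irreducible components of the generic
fiber of $X_T\to T$ are geometrically irreducible. The normalization of
$S$ in any large enough finite extension of $\bC(S)$ will do.

Let $\nu\colon\bigsqcup_aX_a\to X_T$ be the normalization. Give $X_a$ the
boundary consisting of the preimage of $D_T$ and the conductor, so that
its relative log canonical class is the pullback of $\Lambda_f$. The
components of the normalization of a stable family over a normal variety
are again stable families \cite[Lemma~3.2]{PX17}. We obtain generically
lc stable families $f_a\colon X_a\to T$, the \emph{normalized components}
of $f$. The \emph{normalized variation} is $\var^\nu f=\max_a\var f_a$.

The next lemma and its proof are condensed from
\cite[\S\S3.4, 3.5]{Ale26}.

\begin{lemma}[Additivity]\label{lem:additivity}
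  One has $p^*\kappa_r(f)=\sum_a\kappa_r(f_a)$ in $A^r(T)_\bQ$.
\end{lemma}

\begin{proof}
  The smooth locus $U$ of $X_T\to T$ is normal, so $\nu$ is an
  isomorphism over it. It is dense in each fiber, since the fibers are
  reduced. Let $Z\to T$ be an integral scheme. Then $[X_Z]$ and
  $\sum_a(\nu_Z)_*[X_{a,Z}]$ are cycles of top dimension $d+\dim Z$ on
  $X_Z$. They agree on the dense open set $U_Z$, so they are equal. Cap
  both with $\Lambda_f^{d+r}$, push forward to $Z$, and use (a).
\end{proof}

\subsection{Nefness and bigness}
\label{sec:input}

Our only input on the positivity of stable families is the following
theorem. It builds on work of Fujino \cite{Fuj18} and
Kov\'acs--Patakfalvi \cite{KP17}.

\begin{theorem}[{\cite[proof of Corollary~2.14, and
    Proposition~2.15]{PX17}}]\label{thm:input}
  Let $g$ be a stable family over a smooth projective variety $T$.
  \begin{enumerate}
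  \item The class $\Lambda_g$ is nef.
  \item If $g$ is generically lc and $\var g=\dim T$, then $\Lambda_g$
    is big.
  \end{enumerate}
\end{theorem}

Part (2) remains true over a singular projective variety, because
resolving the base changes the total space birationally. The boundary is
not marked in \cite{PX17}. This does not affect the variation, since a
divisor has only finitely many markings with given positive coefficients.

We also use two textbook facts about a projective variety. A product of
nef classes has nonnegative degree on every effective cycle
\cite[\S1.4]{Laz04}. If $L$ is big and $F$ is an effective Cartier
divisor, then $L-\epsilon F$ is effective for some rational $\epsilon>0$;
this is Kodaira's lemma \cite[Proposition~2.2.6]{Laz04}. Here a
$\bQ$-line bundle is called effective if some positive multiple has a
nonzero section.

\section{Positivity and vanishing of kappa monomials}
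\label{sec:proof}

\subsection{Maximal variation and vanishing}

\begin{lemma}[Reduction to maximal variation]\label{lem:cover}
  Let $g_1,\dotsc,g_m$ be stable families over a proper variety $T$.
  After replacing $T$ by a smooth projective alteration, there are
  surjective morphisms $T\to V_i$ to projective varieties such that $g_i$
  is the pullback of a stable family $g_i'\colon X_i'\to V_i$ with finite
  moduli map.
\end{lemma}

\begin{proof}
  A separated Deligne--Mumford stack of finite type admits a finite
  surjective morphism from a scheme \cite[Theorem~2.7]{EHKV01}. Choose
  such covers $Q_i\to\cM_i$ of the moduli stacks of the $g_i$. The
  morphism $Q_i\to M_i$ is proper and quasi-finite, so it is finite and
  $Q_i$ is projective. The pullback of $\prod Q_i\to\prod\cM_i$ to $T$ is
  a scheme, finite and surjective over $T$. Replace $T$ by a smooth
  projective resolution of a component which dominates it, and let $V_i$
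  be its image in $Q_i$.
\end{proof}

\begin{lemma}[Vanishing by dimension]\label{lem:vanishing}
  For stable families $g_i$ over a proper variety $T$, if
  $r_I>\dim\mu_I(T)$ then $\prod_{i\in I}\kappa_{r_i}(g_i)=0$. In
  particular, $\kappa_r(g)=0$ whenever $r>\var g$.
\end{lemma}

\begin{proof}
  By (b), we may pass to the alteration of Lemma~\ref{lem:cover}. The
  product is then pulled back from the image of $T$ in
  $\prod_{i\in I}V_i$. This image is finite over $\mu_I(T)$, so (c)
  applies.
\end{proof}

\subsection{Transversal hyperplanes}

The first lemma is the linear case of Rado's theorem \cite{Rad42}. We
prove it by the induction which Halmos and Vaughan \cite{HV50} gave for
the marriage theorem.

\begin{lemma}[Independent representatives]\label{lem:rado}
  Let $W_1,\dotsc,W_n$ be subspaces of a vector space of finite
  dimension, and suppose that any $k$ of them span a subspace of
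  dimension at least $k$, for every $k$. Then there are linearly
  independent vectors $w_j\in W_j$.
\end{lemma}

\begin{proof}
  Use induction on $n$, the case $n\le1$ being clear. Suppose that some
  $k$ of the subspaces, with $0<k<n$, span a subspace $W$ of dimension
  exactly $k$. The hypothesis holds for these $k$ subspaces. It also
  holds for the images of the others modulo $W$, since any $l$ of these
  images span at least $(k+l)-k$ dimensions. Apply induction to both
  lists. If there is no such $W$, choose any nonzero $w_n\in W_n$ and
  apply induction to the images of $W_1,\dotsc,W_{n-1}$ modulo $w_n$.
\end{proof}

The second lemma is contained in \cite[Theorem~2.19]{KK16} and in
\cite[Theorem~A]{CCLMZ20}. The idea of proving it with tangent spaces is
that of \cite{KK16}.

\begin{lemma}[Products of hyperplane classes]\label{lem:hyperplanes}
  Let $T$ be a smooth projective variety of dimension $b$, with finitely
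  many morphisms $\phi_i\colon T\to\bP^{n_i}$. Put
  $A_i=\phi_i^*\cO(1)$ and $\phi_I=(\phi_i)_{i\in I}$. Let $r_i\ge0$ be
  integers with sum $b$ such that $r_I\le\dim\phi_I(T)$ for all $I$. Then
  $\deg_T\bigl(\prod_iA_i^{r_i}\bigr)>0$.
\end{lemma}

\begin{proof}
  Let $t\in T$ be a general point, and let $W_i$ be the image of the
  cotangent map of $\phi_i$ in the cotangent space of $T$ at $t$. By
  generic smoothness,
  \begin{displaymath}
    \dim\sum_{i\in I}W_i=\operatorname{rank}d_t\phi_I
      =\dim\phi_I(T)\ge r_I.
  \end{displaymath}
  Apply Lemma~\ref{lem:rado} to the list in which $W_i$ occurs $r_i$
  times. It gives a basis of the cotangent space with $r_i$ members taken
  from $W_i$. A nonzero element of $W_i$ is the differential of a local
  equation for the preimage of a hyperplane through $\phi_i(t)$. So we
  get $b$ hyperplanes, $r_i$ of them in $\bP^{n_i}$, whose preimages meet
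  transversally at $t$.

  Let $P=\prod_i\bigl((\bP^{n_i})^\vee\bigr)^{r_i}$ be the space of all
  such tuples of hyperplanes, and let $\Sigma\subset T\times P$ be the
  incidence variety. It is a bundle over $T$ whose fibers are irreducible
  of codimension $b$ in $P$, so it is irreducible of dimension $\dim P$.
  We have found a point of $\Sigma$ which is isolated in its fiber over
  $P$. Hence $\Sigma\to P$ is surjective and generically finite. Thus a
  general tuple cuts out a finite nonempty subset of $T$, and the
  intersection number is positive.
\end{proof}

\subsection{The log canonical case}

\begin{proposition}[Generically lc families]\label{prop:lc}
  Let $T$ be a projective variety of dimension $b$, and let
  $B=\phi_0^*\cO(1)$ for a morphism $\phi_0\colon T\to\bP^{n_0}$ with
  $b$-dimensional image. Let $g_1,\dotsc,g_m$ be generically lc stable
  families over $T$. Let $r_i\ge0$ be integers with sum $r\le b$, and put
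  $\Theta=\prod_i\kappa_{r_i}(g_i)$. The following are equivalent:
  \begin{enumerate}
  \item $r_I\le\var g_I$ for all $I$;
  \item $r_I\le\dim\mu_I(T)$ for all $I$;
  \item $\deg_T(B^{b-r}\Theta)>0$;
  \item $\Theta\ne0$ in $A^r(T)_\bQ$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The implication (1)$\Rightarrow$(2) is \eqref{eq:easy},
  (3)$\Rightarrow$(4) is trivial, and (4)$\Rightarrow$(2) is
  Lemma~\ref{lem:vanishing}. It remains to prove
  (2)$\Rightarrow$(3)$\Rightarrow$(1). These three conditions are
  unchanged by an alteration, so we may assume that $T$ is as in
  Lemma~\ref{lem:cover}. In the notation of Section~\ref{sec:products},
  $Y$ is then a projective variety, and the $N_i$ are nef by
  Theorem~\ref{thm:input}(1).

  \smallskip
  (2)$\Rightarrow$(3). Embed $M_i$ in a projective space, and put
  $A_i=\mu_{g_i}^*\cO(1)$. The family $g_i'$ is generically lc and has
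  maximal variation, so $\Lambda_{g_i'}$ is big by
  Theorem~\ref{thm:input}(2). Apply Kodaira's lemma on $X_i'$ to this
  class and to the preimage of a general hyperplane. Pulling back by the
  surjection $Y\to X_i'$, we find $\epsilon_i>0$ such that
  \begin{displaymath}
    N_i-\epsilon_ih^*A_i\quad\text{is effective}.
  \end{displaymath}
  So in a top-degree product of nef classes on $Y$, replacing a factor
  $N_i$ by the nef class $\epsilon_ih^*A_i$ cannot increase the degree.
  Do this $r_i$ times for each $i$. Using Lemma~\ref{lem:fubini} first
  with $s_i=r_i$ and then with $s_i=0$, we obtain
  \begin{equation}\label{eq:lower-bound}
    \begin{aligned}
      \deg_T(B^{b-r}\Theta)
        &=\deg_Y\Bigl(h^*B^{b-r}\prod_iN_i^{d_i+r_i}\Bigr)\\
        &\ge\deg_Y\Bigl(h^*B^{b-r}
            \prod_iN_i^{d_i}(\epsilon_ih^*A_i)^{r_i}\Bigr)\\
        &=\Bigl(\prod_iv_i\epsilon_i^{r_i}\Bigr)
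            \deg_T\Bigl(B^{b-r}\prod_iA_i^{r_i}\Bigr),
    \end{aligned}
  \end{equation}
  where $v_i>0$ is the volume of a fiber of $g_i$. The last degree is
  positive by Lemma~\ref{lem:hyperplanes}, applied to the maps
  $\phi_0,\mu_{g_1},\dotsc,\mu_{g_m}$ and the exponents
  $b-r,r_1,\dotsc,r_m$. Indeed, a set of maps containing $\phi_0$ has
  image of dimension $b$, and for the other sets the required inequality
  is (2).

  \smallskip
  (3)$\Rightarrow$(1). Fix $I$. The variety $Y$ is also the fiber product
  of $g_I$ and the $g_j$ with $j\notin I$. So Lemma~\ref{lem:fubini}
  gives
  \begin{multline*}
    \deg_T\Bigl(B^{b-r}\,\kappa_{r_I}(g_I)
        \prod_{j\notin I}\kappa_{r_j}(g_j)\Bigr)\\
      =\deg_Y\Bigl(h^*B^{b-r}\Bigl(\sum_{i\in I}N_i\Bigr)^{d_I+r_I}
        \prod_{j\notin I}N_j^{d_j+r_j}\Bigr).
  \end{multline*}
  Expand the power of the sum. All terms are nonnegative, and one of them
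  is a positive multiple of $\deg_T(B^{b-r}\Theta)>0$. Hence
  $\kappa_{r_I}(g_I)\ne0$, and $r_I\le\var g_I$ by
  Lemma~\ref{lem:vanishing}.
\end{proof}

\subsection{The general case}

\begin{theorem}[Alexeev's criterion]\label{thm:main}
  Let $f_1,\dotsc,f_m$ be stable families over a proper variety $S$ of
  dimension $b$. Let $r_i\ge0$ be integers with sum $r$, and put
  $\Theta=\prod_i\kappa_{r_i}(f_i)$. Let $f_{i,a}$ be the normalized
  components of $f_i$ over a common splitting cover $T\to S$. Call a
  tuple $\ba=(a_1,\dotsc,a_m)$ \emph{good} if
  \begin{equation}\label{eq:good}
    r_I\le\var\Bigl(\prod_{i\in I}f_{i,a_i}\Bigr)
    \qquad\text{for all nonempty }I\subset\{1,\dotsc,m\}.
  \end{equation}
  \begin{enumerate}
  \item If no tuple is good, then $\Theta=0$ in $A^r(S)_\bQ$.
  \item If some tuple is good, then $r\le b$, and $\deg_Z\Theta>0$ for
    some closed subvariety $Z\subset S$ of dimension $r$. If moreover $S$
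    is projective, then $\deg_S(H^{b-r}\Theta)>0$ for every ample
    divisor $H$.
  \item If all $f_i$ are generically lc, then a good tuple exists if and
    only if $r_I\le\var\bigl(\prod_{i\in I}f_i\bigr)$ for all $I$. If in
    addition they all equal $f$, this is equivalent to $r\le\var f$.
  \end{enumerate}
  In particular, the numbers $\deg_S\Theta$, for $r=b$, and
  $\deg_S(H^{b-r}\Theta)$, for $S$ projective and $r\le b$, are always
  nonnegative. They are positive exactly when a good tuple exists.
\end{theorem}

\begin{proof}
  If $r>b$, then $\Theta=0$ by (c), and all the conditions fail for
  $I=\{1,\dotsc,m\}$. So let $r\le b$. By Chow's lemma there is a
  projective variety $T'$ with a birational morphism to $T$. Let
  $q\colon T'\to S$ be the resulting alteration. By
  Lemma~\ref{lem:additivity},
  \begin{displaymath}
    q^*\Theta=\sum_\ba\Theta_\ba,
    \qquad
    \Theta_\ba=\prod_i\kappa_{r_i}(f_{i,a_i})\big|_{T'}.
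  \end{displaymath}
  Let $B$ be any class on $T'$ of the kind allowed in
  Proposition~\ref{prop:lc}. By that proposition,
  $\deg_{T'}(B^{b-r}\Theta_\ba)>0$ if $\ba$ is good, and $\Theta_\ba=0$
  otherwise.

  If no tuple is good, then $q^*\Theta=0$, and (1) follows from (b). If
  some tuple is good, then
  \begin{displaymath}
    \deg\bigl(\Theta\cap q_*(B^{b-r}\cap[T'])\bigr)
      =\sum_\ba\deg_{T'}(B^{b-r}\Theta_\ba)>0.
  \end{displaymath}
  For $B$ very ample, $q_*(B^{b-r}\cap[T'])$ is represented by an
  effective $r$-cycle, and one of its components is the required $Z$. For
  $B=q^*(kH)$ with $kH$ very ample, it is a positive multiple of
  $H^{b-r}\cap[S]$. This proves (2).

  In (3), the generic fibers are geometrically integral and normal. So
  $f_i$ has just one normalized component, which agrees with the pullback
  of $f_i$ over a dense open subset of $T$. Variation can be computed
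  over this subset, which gives the first claim. If all $f_i$ equal $f$,
  then the image of every $\mu_I$ has dimension $\var f$. The second
  claim now follows from (1)$\Leftrightarrow$(2) in
  Proposition~\ref{prop:lc}.
\end{proof}

A class in $A^r(S)_\bQ$ is called numerically trivial if it has degree
zero on all closed subvarieties of dimension $r$.

\begin{corollary}[Numerical and Chow vanishing]\label{cor:main}
  Keep the notation of Theorem~\ref{thm:main}, and let $f$ be a stable
  family over $S$.
  \begin{enumerate}
  \item On each closed subvariety $Z$ of dimension $r$ one has
    $\deg_Z\Theta\ge0$. The inequality is strict if and only if the
    families $f_i|_Z$ have a good tuple. In particular,
    $\deg_Z\kappa_r(f)>0$ if and only if $\var^\nu(f|_Z)=r$.
  \item The class $\Theta$ is zero if and only if it is numerically
    trivial.
  \item One has $\kappa_r(f)=0$ if and only if $r>\var^\nu f$. If $S$ is
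    projective, $H$ is ample and $r\le\var^\nu f$, then
    $\deg_S\bigl(H^{b-r}\kappa_r(f)\bigr)>0$.
  \item The product $\prod_i\kappa_{r_i}(f)$ is zero when $r>\var f$, and
    also when $\max_ir_i>\var^\nu f$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Part (1) is the theorem over $Z$. Part (2) holds because the two cases
  of the theorem are exhaustive, and part (3) is the case $m=1$. Part (4)
  follows from Lemma~\ref{lem:vanishing} and from (3).
\end{proof}

\section{An example: a boundary divisor in genus zero}
\label{sec:example}

The two conditions in Corollary~\ref{cor:main}(4) do not account for all
vanishing. Let $S=\overline M_{0,6}\times\overline M_{0,6}$, and let $f$
be the family of $10$-pointed rational curves obtained by joining the two
universal curves along their last sections. It has two normalized
components, whose moduli maps are the two projections. Thus $\var f=6$
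and $\var^\nu f=3$.

By Proposition~\ref{prop:lc}, a good tuple for $\prod_i\kappa_{r_i}(f)$
is a way of dividing the $r_i$ into two groups, each with sum at most
$3$. This can be done for $(3,3)$ but not for $(2,2,2)$. Hence
\begin{displaymath}
  \deg_S\kappa_3(f)^2>0,\qquad \kappa_2(f)^3=0.
\end{displaymath}

\end{document}
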